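\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\bt}{\mathbf t}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lloc}{L^1_{\rm loc}}

\title{Global Solutions of the Limit Fractional Volterra Hierarchy\\ and Their Resolution into Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit fractional Volterra hierarchy of Liu, Wang and Zhang is defined by formal series in a dispersion parameter $\ep$. We integrate its first family of flows at every fixed $\ep>0$. We prove global well-posedness under a sharp growth condition, express the tau-function of every bounded solution as an entire Fredholm determinant, and show that every solution of finite mass resolves into solitons without radiation. The hydrodynamic limit and the limit from the fractional Volterra hierarchy are established for solutions, with rates. We also show that the second family, which is the intermediate long wave hierarchy, is a limit of the fractional Volterra hierarchy as well.
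\end{abstract}

\section{Introduction}
The generating functions of Hodge integrals over the spaces $\overline{\mathcal M}_{g,n}$ of stable curves are tau-functions of scalar integrable hierarchies \cite{DLYZ}. Linear Hodge integrals lead to the intermediate long wave (ILW) hierarchy \cite{Bu}. Cubic Hodge integrals whose parameters satisfy $pq+qr+rp=0$ lead to the fractional Volterra (FV) hierarchy \cite{LYZZ,LZZ}. This cubic family and its degenerations are the only cases with a constant Poisson bracket \cite{BCMS}.

In \cite{LWZ}, Liu, Wang and Zhang describe the degeneration $q\to0$ by a reduction of the 2D Toda hierarchy, the limit fractional Volterra (LFV) hierarchy. Let $\La=\exp(\ep\pa_x)$. The Lax operators $L=\La+\cdots$ and $\overline L=\e^u\La^{-1}+\cdots$ are subject to
\[
\log L=p\overline L-\log\overline L=\ep\pa_x+p\e^u\La^{-1},
\]
and the flows read
\begin{equation}\label{formal}
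\ep\frac{\pa u}{\pa t_{1,n}}=\big(1-\La^{-1}\big)\res L^n,\qquad
\ep\frac{\pa u}{\pa t_{2,n}}=\big(1-\La^{-1}\big)\res\overline L^n,
\end{equation}
where $\res$ is the coefficient of $\La^0$. The main theorem of \cite{LWZ} says that these flows commute, are Hamiltonian and tau-symmetric, and have a hydrodynamic limit. It also identifies the first family with a limit of FV flows and the second family with the ILW hierarchy. The second family is not obtained there from the FV hierarchy.

All these statements are identities between formal series in $\ep$. It is natural to ask whether the hierarchy defines a dynamical system when $\ep$ is a number, what its solutions do, and whether the two limits hold for solutions. To state the answer, let $\ep,p>0$ and put $\rho(x)=p\e^{u(\ep x)}$, $t_n=t_{1,n}/\ep$, so that $\La$ becomes the shift by $1$. (A negative $p$ only changes the signs of the odd times.) We will see that the first family in \eqref{formal} is the expansion of
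\begin{equation}\label{flow}
\frac{\pa\rho}{\pa t_n}=X_n(\rho):=\rho\,\big(1-\La^{-1}\big)h_n,\qquad
h_n(x)=\int_{\Delta_n}\prod_{j=1}^n\rho(x+y_j)\dd y,
\end{equation}
where $\Delta_n=\{y_1>0,\ y_{j+1}>y_j-1,\ y_n<1\}$ is a simplex of volume $n^n/n!$.

As an illustration, consider the first flow
\begin{equation}\label{BI}
\rho_t=\rho\left(\int_x^{x+1}\rho-\int_{x-1}^x\rho\right).
\end{equation}
If $\rho$ has total mass $\lambda$ and is supported in a unit interval, then $F=\int_{-\infty}^x\rho$ satisfies $F_t=F(\lambda-F)$, so that $F=\frac\lambda2\big(1+\tanh\frac\lambda2(t-t_0(x))\big)$. For the $n$-th flow the equation is $F_t=\lambda^{n-1}F(\lambda-F)$. We call such a solution a \emph{soliton} of mass $\lambda$. Solitons at distance greater than $1$ do not interact. If instead the initial value is the indicator function of $[0,2]$, our results show that the solution splits into two solitons and tends weakly to $(1+2^{-1/2})\delta_0+(1-2^{-1/2})\delta_1$. In general the masses are read off from the partition function of hard rods of unit length,
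\begin{equation}\label{Xi}
\Xi(\zeta)=1+\sum_{k\ge1}c_k\zeta^k,\qquad
c_k=\int_{y_{j+1}>y_j+1}\rho(y_1)\cdots\rho(y_k)\dd y .
\end{equation}

Equation \eqref{BI} goes back to Bogoyavlenskii \cite{Bo1,Bo2} and Itoh \cite{It}. Its Lax pair, Hamiltonian form and explicit first integrals are found in these works. Takasaki \cite{Ta1,Ta2} relates its hierarchy to Hurwitz numbers, writes $L$ as the exponential of a differential-difference operator, and describes the formal scaling limit from the lattice hierarchies. To our knowledge, neither the Cauchy problem nor the long-time behaviour of this hierarchy has been settled. The closest analytic results concern finite Toda lattices \cite{KW,Mo,Sy} and the infinite Toda lattice with unbounded data \cite{KXZ,Zh}. The latter rest on the spectral theory of Jacobi matrices, whereas $L$ is neither self-adjoint nor banded.

Write $\|\rho\|=\sup_x\int_x^{x+1}\rho$. Our results are collected in the following theorem.

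\begin{Th}\label{main}
Let $\rho_0\ge0$ be locally integrable.
\begin{enumerate}
\item[\rm(i)] If $\int_x^{x+1}\rho_0=o(|x|^{1/N})$ as $|x|\to\infty$, then the first $N$ flows \eqref{flow} have a unique common solution of this growth for all real times, and it has a positive tau-function. Here $o$ cannot be replaced by $O$. If $\|\rho_0\|<\infty$, then the tau-function is an explicit Fredholm determinant, entire in the times, and $\|\rho\|\le\e\|\rho_0\|$ at all times. The constant $\e$ is optimal.
\item[\rm(ii)] If $\rho_0\in L^1(\R)$, then $\Xi(\zeta)=\prod_k(1+\lambda_k\zeta)$ with $\lambda_k>0$. Under each flow, as $t_n\to\pm\infty$, the solution resolves into non-interacting solitons of masses $\lambda_k$ and a remainder that tends to zero in $L^1$.
\item[\rm(iii)] For smooth positive periodic data, the solutions of each flow $\pa/\pa t_{1,n}$ converge with rate $\ep^2$ to the solution of its hydrodynamic limit, as long as the latter is smooth.
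\item[\rm(iv)] For bounded Lipschitz data, the solutions of the first family of FV flows converge to those of \eqref{flow} with rate $q/p$ as $p/q\to\infty$ through the integers. The ILW flows $\pa/\pa t_{2,n}$ are, in every order of $\ep$, limits of finite linear combinations of the second family of FV flows.
\end{enumerate}
\end{Th}

Section~\ref{s2} constructs the hierarchy at finite $\ep$, and Section~\ref{s3} solves the Cauchy problem. Section~\ref{s4} proves (ii) and the optimality of $\e$, by means of a single functional that is monotone along all the flows. Sections~\ref{s5} and~\ref{s6} prove (iii) and (iv). Section~\ref{s7} lists what remains open.

\section{The LFV hierarchy at finite $\ep$ and its properties}\label{s2}
For a real function $\rho\in\Lloc(\R)$ and $k\ge1$, let
\[
E_k(x,x')=\int\rho(y_1)\cdots\rho(y_k)\dd y
\quad\text{over}\quad\{y_1>x,\ \ y_{j+1}>y_j-1,\ \ y_k<x'+1\},
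\]
and define
\[
L=\La+\sum_{k\ge1}E_k(x,x+1-k)\La^{1-k}.
\]
For $x'\in x+\Z$ we denote by $L^n(x,x')$ the coefficient of $\La^{x'-x}$ in $L^n$ at the point $x$. Thus $L$ is a matrix on each lattice $x+\Z$. The subscripts $+$ and $-$ denote the upper triangular part (with the diagonal) and the strictly lower triangular part. Every matrix in this section has finitely many non-zero diagonals above the main one, so all products are given by finite sums.

\begin{Lem}\label{powers}
The operator $L$ commutes with $\pa_x+\rho\La^{-1}$, and
\begin{equation}\label{Ln}
L^n=\La^n+\sum_{k\ge1}E_k(x,x+n-k)\La^{n-k}.
\end{equation}
In particular $\res L^n=h_n$. When $\ep$ is restored, the Taylor expansion of $L$ is the operator $L$ of \cite{LWZ}.
\end{Lem}
\begin{proof}
Let $A(s)$ and $S$ be the $\Z\times\Z$ matrices whose non-zero entries are $A_{i,i-1}=\rho(s+i)$ and $S_{i,i+1}=1$. Then $A(s+1)=SA(s)S^{-1}$. The ordered exponential
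\[
U(s,s')=1+\sum_{k\ge1}\int_{s<\sigma_1<\dots<\sigma_k<s'}A(\sigma_1)\cdots A(\sigma_k)\dd\sigma
\]
satisfies $\pa_sU=-A(s)U$ and $\pa_{s'}U=UA(s')$. The substitution $y_j=\sigma_j-j+1$ gives $U(s,s+n)_{0,-k}=E_k(s,s+n-k)$. So the matrix of $L$ on $s+\Z$ is $\mathsf L(s)=U(s,s+1)S$. It follows that $\mathsf L(s)^n=U(s,s+n)S^n$, which is \eqref{Ln}, and that
\begin{equation}\label{Lx}
\pa_s\mathsf L^n=[\mathsf L^n,A].
\end{equation}
For $n=1$ this is the asserted commutation relation. It expresses the derivative of each coefficient of $L$ through the preceding coefficient, and it is the recursion in the proof of \cite[Lemma~2.1]{LWZ}. As in that lemma the integration constants vanish, because $E_k$ is homogeneous of degree $k$ in $\rho$.
\end{proof}

\begin{Lem}\label{volume}
If $\rho\ge0$ and $m=\|\rho\|<\infty$, then
\[
0\le L(x,x+1-k)\le m^k,\qquad 0\le h_n(x)\le\frac{(nm)^n}{n!}\le(\e m)^n.
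\]
\end{Lem}
\begin{proof}
In $E_k(x,x+1-k)$ each $y_j$ is confined to a unit interval, which gives the first bound. For the second, the map $F(y)=\int_x^y\rho$ sends $\rho\dd y$ to the Lebesgue measure on an interval, and $F(y-1)\ge F(y)-m$. On the domain of $E_n(x,x)$ the numbers $z_j=F(y_j)+(j-1)m$ therefore satisfy $0\le z_1\le\dots\le z_n\le nm$. This region has volume $(nm)^n/n!$.
\end{proof}

Let $\pa_n$ be the derivative along the vector field $X_n$. We put
\[
g_n(x)=\rho(x)L^n(x-1,x),\qquad
\Om_{mn}(x)=\sum_{\substack{y,y'\in x+\Z\\ y<x\le y'}}L^m(y,y')L^n(y',y).
\]
The sum is finite, and $g_1=\rho$.

\begin{Th}\label{structure}
The vector fields $X_n$ on $\Lloc$ commute, and
\begin{equation}\label{ids}
\pa_nL=[(L^n)_+,L],\quad \pa_mh_n=(\La-1)\Om_{mn},\quad
h_n=\int_x^{x+1}g_n,\quad \pa_mg_n=\pa_x\Om_{mn}.
\end{equation}
Moreover, $\Om_{mn}$ and $\pa_l\Om_{mn}$ are symmetric in all their indices.
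\end{Th}
\begin{proof}
Let $B=(\mathsf L^n)_+$. By \eqref{Lx} we have $[B,A]-\pa_sB=\pa_s(\mathsf L^n)_--[(\mathsf L^n)_-,A]$. The left side vanishes below the first subdiagonal, and the right side vanishes above it. Computing this subdiagonal on the left gives $[B,A]-\pa_sB=\pa_nA$. Hence
\begin{align*}
\pa_nU(s,s')&=\int_s^{s'}U(s,\sigma)\,\pa_nA(\sigma)\,U(\sigma,s')\dd\sigma\\
&=-\int_s^{s'}\pa_\sigma\big(U(s,\sigma)B(\sigma)U(\sigma,s')\big)\dd\sigma=B(s)U(s,s')-U(s,s')B(s').
\end{align*}
Since $B(s+1)S=SB(s)$, we obtain the first identity in \eqref{ids}. The second follows from
\[
\res[(L^m)_+,L^n]=\sum_{y>x}L^m(x,y)L^n(y,x)-\sum_{y<x}L^n(x,y)L^m(y,x)=(\La-1)\Om_{mn}.
\]
The same formula gives $0=\res[L^m,L^n]=(\La-1)(\Om_{mn}-\Om_{nm})$. Thus $\pa_mh_n=\pa_nh_m$, and \eqref{flow} shows that $\pa_mX_n=\pa_nX_m$. The diagonal of \eqref{Lx} reads $\pa_xh_n=(\La-1)g_n$. Consequently each of the functions
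\[
\Om_{mn}-\Om_{nm},\qquad \pa_l\Om_{mn}-\pa_m\Om_{ln},\qquad h_n-\int_x^{x+1}g_n,\qquad \pa_mg_n-\pa_x\Om_{mn}
\]
is $1$-periodic for every $\rho$. Each depends only on $\rho$ within a bounded distance of $x$, and vanishes for $\rho=0$. Cutting off $\rho$ far from $x$ and then shifting $x$ by a large integer, we see that all four are zero.
\end{proof}

For $\rho\in L^1(\R)$ we define
\begin{equation}\label{H}
H_n=\frac1n\int g_n\dd x=\frac1n\int h_n\dd x=\frac1n\int_{y_{j+1}>y_j-1,\ j\in\Z/n\Z}\rho(y_1)\cdots\rho(y_n)\dd y .
\end{equation}
By cyclic symmetry $\delta H_n/\delta u=\rho\,\delta H_n/\delta\rho=g_n$. So the flows take the Hamiltonian form $X_n=\rho\,\mathcal P(\delta H_n/\delta u)$, with the skew-adjoint operator $\mathcal Pg=\int_x^{x+1}g-\int_{x-1}^xg$. Since $\Om_{mn}$ vanishes at infinity, \eqref{ids} gives $\pa_mH_n=0$.

\section{The Cauchy problem and the tau-function}\label{s3}
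Fix $N$, and let $\bt=(t_1,\dots,t_N)$ and $\xi(z)=\sum_{n\le N}t_nz^n$. A \emph{solution} is a $C^1$ function of the times, with values in $\Lloc$, that satisfies \eqref{flow}. Along the $n$-th flow
\begin{equation}\label{expo}
\rho(x,t)=\rho_0(x)\exp\int_0^t\big(h_n(x,s)-h_n(x-1,s)\big)\dd s ,
\end{equation}
so the sign and the support of $\rho$ are preserved. From now on $\rho_0\ge0$. For a solution on $\R^N$ we define the tau-function by
\begin{equation}\label{tau}
\log\tau(x,\bt)=\int_0^1(1-s)\sum_{m,n\le N}t_mt_n\,\Om_{mn}(x,s\bt)\dd s .
\end{equation}
By Theorem~\ref{structure} we have $\pa_m\pa_n\log\tau=\Om_{mn}$ and $(\La-1)\pa_n\log\tau=h_n(x,\bt)-h_n(x,0)$. Therefore
\begin{equation}\label{rhotau}
\rho(x,\bt)=\rho_0(x)\,\e^{\sum t_n(h_n(x,0)-h_n(x-1,0))}\,\frac{\tau(x+1,\bt)\,\tau(x-1,\bt)}{\tau(x,\bt)^2}.
\end{equation}
This $\log\tau$ differs from the one in \cite{LWZ} by an affine function of the times.

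Suppose that $\|\rho_0\|<w<\infty$. By Lemma~\ref{volume}, the initial Lax operator $L_0$ is bounded on the Hilbert space of functions on $x+\Z$ with norm $\big(\sum_iw^{-2i}|f(x+i)|^2\big)^{1/2}$. Let $P$ be the projection onto the sites $y<x$, and define on its range
\[
G(x,\bt)=\e^{-P\xi(L_0)P}\,P\e^{\xi(L_0)}P .
\]
Differentiating $G(x,s\bt)$ in $s$, we find
\begin{equation}\label{G}
G(x,\bt)=1+\int_0^1\e^{-sP\xi(L_0)P}\,P\xi(L_0)(1-P)\,\e^{s\xi(L_0)}P\dd s .
\end{equation}
The matrix $P\xi(L_0)(1-P)$ has finitely many non-zero entries. So $G-1$ is of trace class, and $\det G$ is an entire function of $\bt\in\mathbb C^N$. Determinants of this kind appear in the work of Breuer and Duits on biorthogonal ensembles \cite{BD}.

\begin{Lem}\label{compact}
For $\rho_0\in L^1(\R)$ there is a solution with values in $L^1(\R)$ for all $\bt\in\R^N$. If $\rho_0$ has compact support, then $\|\rho(\bt)\|\le\e\|\rho_0\|$ and $\tau=\det G$.
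\end{Lem}
\begin{proof}
The $X_n$ are commuting continuous polynomial vector fields on $L^1(\R)$. Their local flows preserve positivity and the mass $H_1$, so they are complete on the positive cone and commute there.

Let $\rho_0$ be supported in $[\alpha,\beta]$. For $y'\le y$ the entry $L(y,y')$ vanishes unless $\alpha-1<y'\le y<\beta$. Choose a finite interval $\Gamma$ of $x+\Z$ that contains $x-1$, $x$ and all lattice points of $(\alpha-1,\beta)$. Then $L$ is block upper triangular with respect to $\Gamma$ and the two complementary half-lattices, and its two outer diagonal blocks are strictly upper triangular. The middle block $J$ is a finite non-negative matrix. The diagonal entries of $J^n$ are the $h_n(y)$, $y\in\Gamma$, and $\pa_nJ=[(J^n)_+,J]$.

By Lemma~\ref{volume}, $\tr J_0^n\le|\Gamma|(\e\|\rho_0\|)^n$ for all $n$. So the spectral radius of $J$, which is conserved, is at most $\e\|\rho_0\|$. A diagonal entry of a non-negative matrix does not exceed its spectral radius. Hence $\int_x^{x+1}\rho=h_1(x,\bt)\le\e\|\rho_0\|$.

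For the last claim we use the factorization method \cite{Sy}. Along the ray $s\bt$, solve
\[
\pa_sV_+=\xi(J)_+V_+,\qquad \pa_sV_-=V_-\xi(J)_-,\qquad V_\pm(0)=1.
\]
Then $J=V_+J_0V_+^{-1}$, so $\pa_s(V_-V_+)=V_-V_+\xi(J_0)$ and $V_-V_+=\e^{s\xi(J_0)}$. Here $V_-$ is lower unipotent and $V_+$ is upper triangular. Thus the principal minor $D(s)$ of $\e^{s\xi(J_0)}$ on the sites $y<x$ equals $\prod_{y<x}V_+(y,y)$, and
\[
\pa_s\log D=\sum_{y<x}\sum_nt_nh_n(y,s\bt),\qquad
\pa_s^2\log D=\sum_{m,n}t_mt_n\Om_{mn}(x,s\bt).
\]
By \eqref{tau}, $\tau=D(1)\e^{-\tr P\xi(J_0)P}$. This is $\det G$, because $G$ is block upper triangular and its diagonal block on the left half-lattice is the identity.
\end{proof}

We remove the cutoff by a propagation estimate, as is usual for infinite lattices \cite{LLL}.

\begin{Lem}\label{stab}
Let $\rho$ and $\tilde\rho$ be non-negative solutions of $\rho_s=\sum_{n\le N}t_nX_n(\rho)$ for $0\le s\le1$. Suppose that their masses on all unit intervals in $[-R-N,R+N]$ stay below $m$, where $m\ge1$. Then
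\[
d(s):=\int_{-R}^R|\rho-\tilde\rho|\,\e^{-|x|}\dd x\le\big(d(0)+m\e^{-R}\big)\e^{Cm^N},
\]
where $C$ depends only on $N$ and on a bound for $|\bt|$.
\end{Lem}
\begin{proof}
The functions $h_n(x)$ and $h_n(x-1)$ involve $\rho$ only on $(x-N,x+N)$. So for $|x|\le R$,
\[
|\rho_s-\tilde\rho_s|\le Cm^N|\rho-\tilde\rho|+Cm^{N-1}\tilde\rho\int_{x-N}^{x+N}|\rho-\tilde\rho| .
\]
Multiplying by $\e^{-|x|}$ and integrating, we get $d(s)\le d(0)+Cm^N\int_0^s(d+m\e^{-R})$. The claim follows from Gronwall's inequality.
\end{proof}

\begin{Th}\label{global}
Suppose that $\int_x^{x+1}\rho_0=o(|x|^{1/N})$. Then there is a unique solution on $\R^N$ with initial value $\rho_0$ that satisfies the same condition locally uniformly in $\bt$. If $\|\rho_0\|<\infty$, then $\|\rho(\bt)\|\le\e\|\rho_0\|$, and $\rho$ is given by \eqref{rhotau} with
\[
\tau(x,\bt)=\det\Big(\e^{-P\xi(L_0)P}\,P\e^{\xi(L_0)}P\Big).
\]
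This determinant is entire in $\bt$ and positive for real $\bt$.
\end{Th}
\begin{proof}
For integers $R$, let $\rho^R$ be the solution with initial value $\rho_01_{[-R,R]}$. By Lemma~\ref{compact}, $\|\rho^R\|$ and $\|\rho^{R+1}\|$ are at all times bounded by a number $m_R\ge1$ with $m_R^N=o(R)$. Lemma~\ref{stab} gives
\[
\int_{-R}^R|\rho^{R+1}-\rho^R|\,\e^{-|x|}\dd x\le\e^{-R+o(R)}
\]
locally uniformly in $\bt$. So $\rho^R$ converges in $\Lloc$, and the limit $\rho$ is a solution because the $X_n$ are continuous on $\Lloc$. Summing the estimate, we get $\int_{-R/2}^{R/2}|\rho-\rho^R|\le\e^{-R/2+o(R)}$. Hence the masses of $\rho$ on unit intervals in $[-R/2,R/2]$ are at most $m_R+o(1)$, which is the growth condition. For two solutions of this growth with the same initial value, Lemma~\ref{stab} gives $d(1)\le\e^{-R+o(R)}$, so they coincide.

Now let $\|\rho_0\|<\infty$. The bound of Lemma~\ref{compact} and the formula \eqref{tau} pass to the limit. The truncated operators $L_0^R$ are uniformly bounded, and they converge strongly to $L_0$ together with their adjoints. The finite matrix $P\xi(L_0^R)(1-P)$ does not depend on $R$ for large $R$. By \eqref{G}, $G^R-G\to0$ in trace norm, so $\tau=\det G$.
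\end{proof}

The growth condition is sharp. The proof uses moments at the end of a half-line, as is done for the semi-infinite Toda lattice \cite{IV}.

\begin{Th}\label{blow}
Let $\rho_0(x)=c\max(x,0)^{1/N}$ with $c>0$. If the $N$-th flow has a solution on $[0,T)$ with this initial value, of any growth, then $T\le2^{N+2}c^{-N}$.
\end{Th}
\begin{proof}
The solution vanishes for $x<0$, so $L^k(y,y')=0$ for integers $y'<0\le y$. Therefore $\Om_{Nk}(0)=0$ and $\Om_{Nk}(1)=h_{N+k}(0)-h_N(0)h_k(0)$. By \eqref{ids}, the function $f(t)=\exp\int_0^th_N(0,s)\dd s$ has derivatives $f^{(j)}=f\,h_{jN}(0,t)\ge0$. Taylor's formula then gives
\[
\sum_{j\ge1}h_{jN}(0,0)\frac{t^j}{j!}\le f(t)<\infty,\qquad 0\le t<T .
\]
Let $k=jN$ and $\nu_i=\min(i,k+1-i)$. The box $\nu_i/2<y_i<(\nu_i+1)/2$ lies in $\Delta_k$, and $\prod_i\nu_i=\lfloor k/2\rfloor!\,\lceil k/2\rceil!\ge2^{-k}k!\ge2^{-k}(j!)^N$. Hence
\[
h_{jN}(0,0)\ge\prod_{i=1}^k\frac c2\Big(\frac{\nu_i}2\Big)^{1/N}\ge j!\,\Big(\frac{c^N}{2^{N+2}}\Big)^j ,
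\]
and the series diverges for $t\ge2^{N+2}c^{-N}$.
\end{proof}

\section{Resolution of solutions of finite mass into solitons}\label{s4}
In this section $\rho_0\in L^1(\R)$ has mass $M>0$, and we follow one flow $t=t_n$. Let $F(x,t)=\int_{-\infty}^x\rho$. By \eqref{ids},
\begin{equation}\label{Ft}
\pa_tF=\Om_{1n}=L^n(x,x-1)=E_{n+1}(x,x-1)\ge0 .
\end{equation}
Since $\|X_n(\rho)\|_{L^1}\le M^{n+1}$, every continuous polynomial functional of $\rho\in L^1$ is uniformly Lipschitz in $t$.

\begin{Lem}\label{Xicons}
We have $\log\Xi(\zeta)=\sum_{l\ge1}(-1)^{l-1}H_l\zeta^l$. In particular $\Xi$ is conserved.
\end{Lem}
\begin{proof}
Let $T(y,y')$ be $1$ for $y'>y-1$ and $0$ otherwise. For $y_1<\dots<y_k$, the $i$-th row of the matrix $T(y_i,y_j)$ is the indicator of $\{j\ge j_i\}$, where $j_i\le i$ is non-decreasing in $i$. So the determinant is $1$ if $y_{i+1}\ge y_i+1$ for all $i$, and otherwise two rows coincide. Thus \eqref{Xi} is the Fredholm series of the kernel $T$ with respect to $\rho\dd y$. Decomposing permutations into cycles and using \eqref{H}, we obtain the formula.
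\end{proof}

The key step is the following monotonicity property. The functional $Q$ below plays the role of Glimm's interaction potential \cite{Gl}.

\begin{Lem}\label{mono}
The quantity
\[
W(t)=\iint_{a<b<a+1}\rho(a)\rho(b)\big(F(b+1)-F(a+1)\big)^{n+1}\dd a\dd b
\]
tends to zero as $t\to\pm\infty$.
\end{Lem}
\begin{proof}
Let $Q=\int g_2\,(M-F)\dd x$, so that $0\le Q\le M^3$. By \eqref{ids}, \eqref{Ft} and an integration by parts, $\pa_tQ=\int(\rho\,\Om_{2n}-g_2\Om_{1n})\dd x$. The definition of $\Om_{2n}$ reads
\[
\Om_{2n}(x)=L^2(x-1,x)L^n(x,x-1)+L^n(x,x-2)+L^n(x+1,x-1).
\]
The first term multiplied by $\rho$ is exactly $g_2\Om_{1n}$, and the last term is non-negative. Hence
\[
\pa_tQ\ge\int\rho(x)E_{n+2}(x,x-2)\dd x .
\]
Write $y_{n+2}=a$ and $y_{n+1}=b$. The domain of this integral contains the set
\[
a<b<a+1,\qquad a+1<x<b+1,\qquad x<y_1,\dots,y_n<b+1 .
\]
Integrating over $y_1,\dots,y_n$ and then over $x$, we get $\pa_tQ\ge W/(n+1)$. So $W$ is integrable over $\R$. It is also non-negative and Lipschitz, which proves the lemma.
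\end{proof}

\begin{Th}\label{resol}
There is a finite or infinite sequence $\lambda_1\ge\lambda_2\ge\dots>0$ with $\sum_k\lambda_k=M$ and $\Xi(\zeta)=\prod_k(1+\lambda_k\zeta)$. There are also closed intervals $I_k(t)$, possibly empty, of length less than $1$ and at mutual distances greater than $1$, such that
\begin{equation}\label{lumps}
\sum_k\Big|\int_{I_k(t)}\rho(x,t)\dd x-\lambda_k\Big|\to0,\qquad t\to\pm\infty .
\end{equation}
In particular the mass outside these intervals tends to zero. If $F_k(x,t)$ is the mass of $\rho$ on $I_k(t)\cap(-\infty,x)$, then the soliton law holds asymptotically:
\begin{equation}\label{law}
\sup_x\Big|\pa_tF-\sum_k\lambda_k^{n-1}F_k(\lambda_k-F_k)\Big|\to0 .
\end{equation}
\end{Th}
\begin{proof}
We use the mass as a coordinate. For $0<z<M$ let
\[
y_t(z)=\min\{y: F(y,t)\ge z\},\qquad r_t(z)=F(y_t(z)+1,t).
\]
The map $y_t$ sends the Lebesgue measure to $\rho\dd y$. The function $r_t$ is non-decreasing and $z\le r_t(z)\le M$. If $z'<r_t(z)$ then $y_t(z')<y_t(z)+1$, and if $z'>r_t(z)$ then $y_t(z')>y_t(z)+1$. Therefore
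\begin{equation}\label{masscoord}
\begin{gathered}
W(t)=\iint_{z<z'<r_t(z)}\big(r_t(z')-r_t(z)\big)^{n+1}\dd z\dd z',\\
c_k=\operatorname{vol}\big\{z\in(0,M)^k:\ z_{j+1}>r_t(z_j),\ 1\le j<k\big\}.
\end{gathered}
\end{equation}

By Helly's theorem, any sequence $t\to\pm\infty$ has a subsequence along which $r_t$ converges pointwise to a non-decreasing function $r$. The graph of $r$ is a null set. By dominated convergence and Lemmas~\ref{Xicons} and~\ref{mono}, the formulas \eqref{masscoord} hold for $r$, with $W=0$ and with the same $c_k$.

It follows, using monotonicity, that for almost every $z$ with $r(z)>z$ the function $r$ is constant on $[z,r(z))$. Grouping these $z$ by the value of $r(z)$, we obtain disjoint intervals $(\alpha_k,\beta_k)$ such that $r=\beta_k$ on $(\alpha_k,\beta_k)$ and $r(z)=z$ almost everywhere outside them. Up to a null set, the conditions $z_{j+1}>r(z_j)$ now say that the $z_j$ increase and that no two of them lie in the same interval. Hence
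\[
\Xi(\zeta)=\e^{\gamma\zeta}\prod_k\big(1+(\beta_k-\alpha_k)\zeta\big),\qquad\gamma=M-\sum_k(\beta_k-\alpha_k)\ge0 .
\]
On the other hand, each interval $[j,j+1)$ contains at most one of the points in \eqref{Xi}. So
\[
\Xi(\zeta)\le\prod_{j\in\Z}\Big(1+\zeta\int_j^{j+1}\rho_0\Big)=\e^{o(\zeta)},\qquad\zeta\to+\infty ,
\]
and $\gamma=0$. The lengths $\beta_k-\alpha_k$ are thus determined by the zeros of $\Xi$ and do not depend on the subsequence. We order them and call them $\lambda_k$.

Fix an index $k_0$ and a small $\eta>0$. Put $I_k(t)=[y_t(\alpha_k+\eta),y_t(\beta_k-\eta)]$ for $k\le k_0$, and let the other intervals be empty. Both $r_t(\alpha_k+\eta)$ and $r_t(\beta_k-\eta)$ tend to $\beta_k$. So, far along the subsequence, these intervals have length less than $1$ and mutual distances greater than $1$. For them the sum in \eqref{lumps} equals $2k_0\eta+\sum_{k>k_0}\lambda_k$, which is arbitrarily small. The initial sequence was arbitrary, so the infimum of this sum over all admissible families of intervals tends to zero. This proves \eqref{lumps}.

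Finally, restrict $\rho$ to $\bigcup_kI_k(t)$ in \eqref{Ft}. This changes the result by $o(1)$, uniformly in $x$. A step $y_{j+1}>y_j-1$ cannot lead to an interval further to the left. Since $y_{n+1}<x<y_1$, all the $y_j$ lie in one interval. If $I_k(t)$ carries mass $\mu_k$, the integral is therefore $\sum_k(\mu_k-F_k)\mu_k^{n-1}F_k$, and \eqref{law} follows from \eqref{lumps}.
\end{proof}

That $\Xi$ has only real zeros is a continuous version of a known property of independence polynomials of claw-free graphs \cite{CS}. The next corollary is the analogue of Moser's sorting property \cite{Mo}.

\begin{Cor}\label{sort}
Let $t\to+\infty$. If $\rho_0>0$ almost everywhere on $(0,\beta)$, where $0<\beta\le\infty$, and $\rho_0=0$ elsewhere, then $\rho$ converges weakly to $\sum_k\lambda_k\delta_{k-1}$. If $\rho_0>0$ almost everywhere on $\R$, then all the mass escapes to $-\infty$.
\end{Cor}
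\begin{proof}
For fixed $x$, the function $\pa_tF(x,t)$ is non-negative, integrable and Lipschitz in $t$. So it tends to zero, and $F(x,t)$ increases to a limit $F_\infty(x)$. Put $m(x)=F_\infty(x+1)-F_\infty(x)$. By \eqref{law}, $F_k(\lambda_k-F_k)\to0$ at $x$ for each $k$. We may therefore shrink the intervals $I_k(t)$, keeping \eqref{lumps}, so that they avoid any given finite set of points.

A unit window whose ends are avoided meets at most one of the intervals, and then contains it. Arguing as for \eqref{law}, we get $h_n(x,t)\to m(x)^n$. By \eqref{expo}, Fatou's lemma and conservation of mass,
\[
m(x)\le m(x-1)\quad\text{for almost every $x$ with $\rho_0(x)>0$}.
\]
In the second case this forces $m=0$ almost everywhere, because $\sum_jm(x-j)\le M$. Since $F_\infty\ge F(\cdot,0)$, we get $F_\infty=M$.

In the first case the inequality $F(x,t)\ge F(x,0)$ shows that the mass outside a large bounded set is uniformly small. So the non-zero terms of the sequence $m(x+j)$, $j\in\Z$, are the $\lambda_k$ with their multiplicities. For almost every $x\in(-1,0)$ this sequence vanishes for $j<0$ and is non-increasing for $j\ge0$. Hence $F_\infty=\lambda_1+\dots+\lambda_k$ on $(k-1,k)$.
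\end{proof}

\begin{Cor}\label{opt}
The constant $\e$ in Theorem~$\ref{global}$ is optimal for each flow.
\end{Cor}
\begin{proof}
Let $\rho_0=1_{[0,R]}$ with $R\ge1$, so that $\|\rho_0\|=1$. By Lemma~\ref{Xicons},
\[
R\lambda_1^{l-1}\ge\sum_k\lambda_k^l=\int h_l\dd x\ge(R-2l)\frac{l^l}{l!}.
\]
Letting $R\to\infty$ and then $l\to\infty$, we get $\liminf_{R\to\infty}\lambda_1\ge\e$. By \eqref{lumps}, $\liminf_{t\to\infty}\|\rho(t)\|\ge\lambda_1$.
\end{proof}

\section{The hydrodynamic limit}\label{s5}
We return to the original variables $x$ and $t=t_{1,n}$. The function $\rho=p\e^u$ satisfies
\begin{equation}\label{eps}
\rho_t=\rho\,\frac{1-\La^{-1}}{\ep}h^\ep[\rho],\qquad h^\ep[\rho](x)=\int_{\Delta_n}\prod_{j=1}^n\rho(x+\ep y_j)\dd y ,
\end{equation}
and the formal limit of this equation is
\begin{equation}\label{hopf}
\sigma_t=\frac{n^n}{(n-1)!}\,\sigma^n\sigma_x .
\end{equation}
The bound of Theorem~\ref{global} is uniform in $\ep$. This allows us to apply the relative entropy method of Dafermos and DiPerna \cite{Da,Di}.

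\begin{Th}\label{hydro}
Let $\sigma$ be a positive $C^3$ solution of \eqref{hopf} on $(\R/\Z)\times[0,T]$, and let $\rho$ solve \eqref{eps} with the same initial value. Then $\int_0^1|\rho-\sigma|\dd x\le C\ep^2$ for $0\le t\le T$ and $0<\ep\le1$, where $C$ does not depend on $\ep$.
\end{Th}
\begin{proof}
By Theorem~\ref{global} and \eqref{expo}, $\rho$ is periodic, continuous and positive, and its averages over intervals of length $\ep$ are at most $\e\max\sigma(\cdot,0)$. Put $\eta=\rho-\sigma$. The inequality $\log s\le2(\sqrt s-1)$ gives
\[
\mathcal E:=\int_0^1\Big(\eta-\sigma\log\frac\rho\sigma\Big)\dd x\ge\int_0^1(\sqrt\rho-\sqrt\sigma)^2\dd x ,
\]
so $\|\eta\|_{L^1}^2\le C\mathcal E$. The masses of $\rho$ and $\sigma$ are conserved. With $\nabla=(\La-1)/\ep$ we therefore have
\begin{equation}\label{Et}
\mathcal E'=-\int_0^1\sigma_t\log\frac\rho\sigma\dd x+\int_0^1(\nabla\sigma)\,h^\ep[\sigma+\eta]\dd x .
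\end{equation}
We expand the last integral in powers of $\eta$.

The term of degree zero is minus the integral of the right side of \eqref{eps}, evaluated at $\sigma$. It vanishes because $X_n=\pa_x\Om_{1n}$.

The linear term is $\int_0^1b^\ep\eta\dd x$, where
\[
b^\ep(x)=\sum_{i=1}^n\int_0^1\!\!\int_{\Delta_n}\sigma_x\big(x+\ep(s-y_i)\big)\prod_{j\ne i}\sigma\big(x+\ep(y_j-y_i)\big)\dd y\dd s .
\]
The reflection $s\mapsto1-s$, $y_j\mapsto1-y_{n+1-j}$ preserves the domain, so $b^\ep$ is even in $\ep$. By \eqref{hopf}, $b^0=\sigma_t/\sigma$. Hence $b^\ep=\sigma_t/\sigma+O(\ep^2)$.

By the bound on averages and the Cauchy--Schwarz inequality, the terms of higher degree are bounded at the point $x$ by
\[
C\Big(\frac1\ep\int_{x-n\ep}^{x+n\ep}|\eta|\Big)^2\le\frac{C'}\ep\int_{x-n\ep}^{x+n\ep}(\sqrt\rho-\sqrt\sigma)^2 .
\]
Their integral is thus $O(\mathcal E)$. Substituting into \eqref{Et}, we obtain
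\[
\mathcal E'=\int_0^1\frac{\sigma_t}\sigma\Big(\eta-\sigma\log\frac\rho\sigma\Big)\dd x+O\big(\ep^2\sqrt{\mathcal E}+\mathcal E\big)\le C(\mathcal E+\ep^4).
\]
Since $\mathcal E(0)=0$, Gronwall's inequality gives $\mathcal E\le C\ep^4$, and the theorem follows.
\end{proof}

\section{Relation between the FV hierarchy and the LFV hierarchy}\label{s6}
We recall the FV hierarchy \cite{LZZ} in the form given in \cite[Section~3]{LWZ}. Put $\delta=q/p$ and replace $\ep$ by $q\ep$. The Lax operator and its fractional powers are
\[
L^{\rm FV}=\La^\delta+\e^v\La^{-1},\qquad\mathcal A=(L^{\rm FV})^{1+1/\delta},\qquad
\mathcal B=(L^{\rm FV})^{1+\delta}=\sum_{k\ge-1}f_k\La^{k(1+\delta)} .
\]
Up to constant factors, the flows of $v$ are $\ep^{-1}(1-\La^{-1})\res\mathcal A^n$ and $\ep^{-1}(1-\La^{-1})\res\mathcal B^n$, and they all commute.

First let $1/\delta$ be a positive integer, so that $\mathcal A$ is an ordinary power, and let $\ep=1$, $\rho=p\e^v$. The words contributing to $\res\mathcal A^n$ have $n$ factors $\e^v\La^{-1}$ and $n/\delta$ factors $\La^\delta$. After a rescaling of time, the $n$-th flow of the first family is therefore
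\begin{equation}\label{FV}
\rho_t=\rho\,\big(1-\La^{-1}\big)h_n^\delta,\qquad
h_n^\delta=(p\delta)^n\res\mathcal A^n=\delta^n\sum_{y\in\overline\Delta_n\cap\,\delta\Z^n}\ \prod_{j=1}^n\rho(x+y_j).
\end{equation}
Thus $h_n^\delta$ is a Riemann sum for $h_n$.

\begin{Th}\label{FVconv}
Let $\rho_0\ge0$ be bounded and Lipschitz, let $\rho$ solve the $n$-th flow \eqref{flow}, and let $T>0$. For all large integers $1/\delta$, equation \eqref{FV} has a bounded solution $\rho^\delta$ on $|t|\le T$ with initial value $\rho_0$, and $\sup_{x,\,|t|\le T}|\rho^\delta-\rho|\le C\delta$.
\end{Th}
\begin{proof}
By Theorem~\ref{global} the function $h_n$ is bounded, so $\rho$ is bounded for $|t|\le T$ by \eqref{expo}. Then $\pa_xh_n=(\La-1)g_n$ is bounded, and \eqref{expo} shows that $\rho$ is uniformly Lipschitz in $x$. Since $\Delta_n$ is a simplex, $h_n^\delta[\rho]-h_n[\rho]=O(\delta)$ uniformly. So $\rho$ solves \eqref{FV} up to an error $O(\delta)$. The vector field \eqref{FV} is Lipschitz on each ball of the space of bounded continuous functions, uniformly in $\delta$. Gronwall's inequality gives $\sup_x|\rho^\delta-\rho|\le C\delta$ as long as this difference is at most $1$. For small $\delta$ this covers all $|t|\le T$.
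\end{proof}

For the second family we work with formal series in $\ep$ and with arbitrary $\delta$. In a flow, the coefficient of $\ep^d$ is a differential polynomial of degree $d+1$. The first FV flow
\[
X^\delta=\frac\delta\ep\big(1-\La^{-1}\big)\frac{\La^{1+\delta}-1}{\La^\delta-1}\e^v
\]
is holomorphic at $\delta=0$ in each order of $\ep$, and $pX^0$ is the flow $\pa/\pa t_{1,1}$ with $u=v$. We need the following standard fact (compare \cite{LZ}).

\begin{Lem}\label{rigid}
A flow that commutes with $X^0$ and has zero hydrodynamic limit is zero.
\end{Lem}
\begin{proof}
Otherwise its first non-zero coefficient $Y$ has degree at least $2$ and commutes with $\e^vv_x$. Pass to the variable $w=\e^v$ and write $w_j=\pa_x^jw$. The commutation relation becomes
\[
\sum_{j\ge1}\big(\pa_x^j(ww_1)-ww_{j+1}\big)\frac{\pa Y}{\pa w_j}=w_1Y .
\]
The bracket equals $w_1^2$ for $j=1$. For $j\ge2$ it equals $(j+1)w_1w_j$ plus terms free of $w_1$. So a monomial $\prod_jw_j^{a_j}$ of $Y$ with maximal $a_1$ must satisfy $a_1+\sum_{j\ge2}(j+1)a_j=1$. This is impossible in degree at least $2$.
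\end{proof}

\begin{Lem}\label{holo}
In each order of $\ep$, the coefficients $f_k$ are holomorphic at $\delta=0$.
\end{Lem}
\begin{proof}
By homogeneity $f_k=\e^{(\delta-k)v}\sum_d\ep^df_{k,d}$, where $f_{k,d}$ is a polynomial of degree $d$ in the derivatives of $v$, and $f_{k,0}=\binom{1+\delta}{k+1}$. We have \cite[Section~3]{LWZ}
\[
f_{-1}=\exp\Big(\frac{1-\La^{-1-\delta}}{1-\La^{-1}}v\Big),\qquad
(\La^\delta-1)f_k=f_{k+1}\La^{(k+1)(1+\delta)}\e^v-\e^v\La^{-1}f_{k+1}.
\]
The claim is clear for $f_{-1}$. The order $\ep^{d+1}$ of the recursion expresses $\big(\pa_x+(k+2)\delta v_x\big)f_{k+1,d}$ through $f_k$ and the $f_{k+1,d'}$ with $d'<d$, with coefficients polynomial in $\delta$. For $d\ge1$ this operator acts between finite-dimensional spaces and is injective at $\delta=0$. It therefore has a left inverse that is holomorphic near $\delta=0$, and the claim follows by induction.
\end{proof}

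\begin{Th}\label{ILW}
The linear combinations of FV flows
\[
Z_k=\frac1{\delta^k}\sum_{n=1}^k(-1)^{k-n}\binom kn\binom{n(1+\delta)}n^{-1}\,\frac{1-\La^{-1}}\ep\res\mathcal B^n,\qquad k\ge1,
\]
have limits as $\delta\to0$ in every order of $\ep$. With $u=v$, the limits of $Z_1,\dots,Z_k$ span the same space as the flows $\pa/\pa t_{2,1},\dots,\pa/\pa t_{2,k}$.
\end{Th}
\begin{proof}
At $\ep=0$ the binomial theorem gives $\res\mathcal B^n=\binom{n(1+\delta)}n\e^{n\delta v}$. So the hydrodynamic limit of $\delta^kZ_k$ is $\pa_x(\e^{\delta v}-1)^k$. By Lemma~\ref{holo} we can expand $\delta^kZ_k=\sum_{j\ge0}\delta^jY_j$. Since $Z_k$ commutes with $X^\delta$, the first non-zero $Y_j$ commutes with $X^0$. For $j<k$ the hydrodynamic limit of $Y_j$ vanishes, so $Y_j=0$ by Lemma~\ref{rigid}. Hence $Z_k$ tends to $Y_k$, which commutes with $X^0$ and has hydrodynamic limit $\pa_xv^k$.

By \cite[Theorem~2.6]{LWZ}, the flow $\pa/\pa t_{2,k}$ also commutes with $X^0$. By \cite[Lemma~2.2]{LWZ}, the value of $\res\overline L^k$ at $\ep=0$ is a polynomial $\sum_{j\le k}\kappa_ju^j$ with $\kappa_k=p^{-k}$. Lemma~\ref{rigid} now gives $\pa/\pa t_{2,k}=\lim_{\delta\to0}\sum_{j=1}^k\kappa_jZ_j$.
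\end{proof}

So the whole LFV hierarchy is a limit of the FV hierarchy. The obstruction discussed in \cite[Section~3]{LWZ} concerns rescalings of individual times, and it disappears after a triangular change of times. This completes the proof of Theorem~\ref{main}.

\section{Concluding remarks}\label{s7}
The analytic results above come from one feature of the LFV hierarchy that its expansion in $\ep$ hides: all coefficients of $L^n$ are integrals of products of $\e^u$ over simplices, and hence non-negative. This gives the sharp a priori bound, the blow-up at the critical growth and the monotone functional.

Several questions are not answered here. The ILW flows are treated only formally, since for real $\ep$ the symbol of $\pa/\pa t_{2,2}$ already has real poles. Theorem~\ref{hydro} stops at the gradient catastrophe. Theorem~\ref{resol} does not cover solutions on a non-zero background, where radiation is expected. Finally, for data that are positive on the whole line we have found the masses of the solitons, but not their asymptotic positions.

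\end{document}
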